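\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newcommand{\eqdef}{\mathbin{\stackrel{\mathrm{def}}{=}}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cIc}{\mathcal{I}_c}
\newcommand{\down}{{\downarrow}}
\newcommand{\non}[1]{\overline{#1}}
\newcommand{\den}[1]{\llbracket\,#1\,\rrbracket}
\newcommand{\str}[1]{\underline{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{A Single Context for Strong Entailment\\ in Equilibrium Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strong entailment compares two formulas by inclusion of their equilibrium models under every context. Aguado, Cabalar, Pearce, P\'erez and Vidal characterised it by two conditions on sets of models in G\"odel's logic $G_3$. We give a simpler proof of their theorem, in which both conditions are read off one context, fixed in advance and depending only on the entailing formula. The proof needs no auxiliary lemma, no program built from a countermodel and no preliminary comparison of classical models. The context comes from earlier work on strong equivalence, where it served as the second of two tests. We show that it suffices on its own, that it is essentially the only context that does, and that the same proof covers infinitary and first order formulas.
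\end{abstract}

\section{Introduction}

Equilibrium Logic~\cite{Pea06} extends the stable models of Answer Set Programming~\cite{GL88} to arbitrary formulas by selecting certain minimal models in the logic of Here-and-There, or $G_3$. One of its best known applications is the theorem of Lifschitz, Pearce and Valverde~\cite{LPV01}, by which two programs are interchangeable in all contexts exactly when they are equivalent in $G_3$. The one-directional version of this property, where a replacement may lose solutions but may not create new ones, was studied for disjunctive programs under the name of \emph{containment}~\cite{Wol08}. For arbitrary formulas, Aguado et al.~\cite{ACPPV15} called it \emph{strong entailment}, observed that it differs from entailment in $G_3$, and characterised it in terms of sets of models.

The substantial part of such a characterisation is necessity, because suitable contexts have to be found. We know of two methods. The first turns a countermodel into a logic program and then analyses the models of that program atom by atom. It goes back to~\cite{LPV01}, is the method of~\cite{Wol08,ACPPV15}, and remains in use in recent work~\cite{CFSW25}. The second was devised for strong equivalence in first order and temporal logics~\cite{LPV07,CD14}. It compares the classical models using the excluded middle axioms as a context, and then compares the remaining models using an implication with those axioms as its consequent.

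In this paper we prove the characterisation of~\cite{ACPPV15} using that implication alone. To decide whether $\alpha$ strongly entails $\beta$, it is enough to try
\[
\alpha \rightarrow \bigwedge_{p}(p \vee \neg p).
\]
This context removes the non-classical models of $\alpha$ and nothing else. Consequently, all classical models of $\alpha$ become equilibrium models at once, and the two conditions of the theorem just spell out what it means for them to remain so when $\beta$ replaces $\alpha$.

Sections~\ref{sec:g3} and~\ref{sec:den} contain the definitions. Section~\ref{sec:entail} gives the complete proof, compares it with earlier ones and draws some consequences, and Section~\ref{sec:conc} concludes. Appendix~\ref{app} proves two side results, neither of which is used in the main argument.

\section{Three-valued interpretations and equilibrium models}\label{sec:g3}

We work in the setting of~\cite{ACPPV15}. Formulas are built from a finite set of atoms $\Sigma$ with $\bot$, $\wedge$, $\vee$ and $\rightarrow$. As usual, $\neg\alpha$ abbreviates $\alpha\rightarrow\bot$, and the empty conjunction is $\top \eqdef \neg\bot$. An \emph{interpretation} is a function $v:\Sigma\to\{0,1,2\}$, and it is \emph{classical} if it never takes the value $1$. The sets of all interpretations and of classical ones are $\cI$ and $\cIc$.

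\begin{definition}[Valuation]
An interpretation $v$ is extended to formulas by setting $v(\bot)=0$, evaluating $\wedge$ as minimum and $\vee$ as maximum, and putting
\[
v(\alpha\rightarrow\beta)\eqdef
\begin{cases}
2 & \text{if } v(\alpha)\leq v(\beta),\\
v(\beta) & \text{if } v(\alpha)>v(\beta).
\end{cases}
\]
It is a \emph{model} of $\alpha$ if $v(\alpha)=2$.
\end{definition}

Thus $v$ is a model of $\alpha\rightarrow\beta$ iff $v(\alpha)\leq v(\beta)$. Also, $v(p\vee\neg p)$ is $1$ when $v(p)=1$ and $2$ otherwise.

We write $u\leq v$ if $v$ results from $u$ by raising some, possibly none, of its values $1$ to $2$. A classical interpretation has no value to raise, so distinct classical interpretations are incomparable.

\begin{definition}[Equilibrium model]
An \emph{equilibrium model} of $\alpha$ is a classical model $v$ of $\alpha$ such that every model $u\leq v$ of $\alpha$ equals $v$.
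\end{definition}

\section{Denotations}\label{sec:den}

For $S\subseteq\cI$ we use the operations
\[
\non{S}\eqdef\cI\setminus S,\qquad
S_c\eqdef S\cap\cIc,\qquad
S\down\eqdef\{u\in\cI : u\leq v \text{ for some } v\in S\}.
\]
The \emph{denotation} $\den{\alpha}$ is the set of models of $\alpha$, and $\den{\alpha}_e$ is the set of its equilibrium models. Note that $\den{\alpha\wedge\beta}=\den{\alpha}\cap\den{\beta}$. In~\cite{ACPPV15}, denotations are defined by recursion on formulas and then shown to be the sets of models. So that nothing needs to be taken from that paper, Proposition~\ref{prop:rec} in the appendix checks that the two definitions agree.

\section{Strong entailment}\label{sec:entail}

\begin{definition}[\cite{ACPPV15}]
Classical, weak and strong entailment are defined, respectively, by
\[
\begin{array}{lcl}
\alpha\models_c\beta & \text{iff} & \den{\alpha}_c\subseteq\den{\beta}_c,\\[2pt]
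\alpha\models_e\beta & \text{iff} & \den{\alpha}_e\subseteq\den{\beta}_e,\\[2pt]
\alpha\models_s\beta & \text{iff} & \alpha\wedge\gamma\models_e\beta\wedge\gamma \text{ for every formula } \gamma.
\end{array}
\]
\end{definition}

The formula $\gamma$ is called a \emph{context}. We can now state and prove the characterisation.

\begin{theorem}[Theorem 9 in~\cite{ACPPV15}]\label{th:main}
For all formulas $\alpha$ and $\beta$, we have $\alpha\models_s\beta$ if and only if
\[
\text{\rm (i)}\ \ \alpha\models_c\beta
\qquad\text{and}\qquad
\text{\rm (ii)}\ \ \den{\alpha}_c\down\cap\den{\beta}\subseteq\den{\alpha}.
\]
\end{theorem}

\begin{proof}
\emph{Sufficiency.} Let $v\in\den{\alpha\wedge\gamma}_e$. By (i), $v$ is a classical model of $\beta\wedge\gamma$. By (ii), every model $u\leq v$ of $\beta\wedge\gamma$ is a model of $\alpha\wedge\gamma$, and so equals $v$. Hence $v\in\den{\beta\wedge\gamma}_e$.

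\emph{Necessity.} Put $\tau\eqdef\bigwedge_{p\in\Sigma}(p\vee\neg p)$ and $\gamma_\alpha\eqdef\alpha\rightarrow\tau$. The value of $\tau$ is $2$ on classical interpretations and $1$ on all others, so
\begin{equation}\label{eq:ctx}
\den{\gamma_\alpha}=\cIc\cup\non{\den{\alpha}}.
\end{equation}
The models of $\alpha\wedge\gamma_\alpha$ are therefore the classical models of $\alpha$. Being pairwise incomparable, they are all in equilibrium, and strong entailment gives
\begin{equation}\label{eq:test}
\den{\alpha}_c=\den{\alpha\wedge\gamma_\alpha}_e\subseteq\den{\beta\wedge\gamma_\alpha}_e.
\end{equation}
In particular, (i) holds. For (ii), let $u\in\den{\beta}$ with $u\leq v\in\den{\alpha}_c$. If $u\notin\den{\alpha}$, then $u$ is a model of $\beta\wedge\gamma_\alpha$ by~\eqref{eq:ctx}, so~\eqref{eq:test} forces $u=v\in\den{\alpha}$, a contradiction.
\end{proof}

The sufficiency argument is that of~\cite{ACPPV15}, and the simplification lies in necessity. There, condition (i) comes from an auxiliary lemma about a set of facts chosen for each classical model. Condition (ii) comes from a second family of contexts, taken from~\cite{LPV01},
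\begin{equation}\label{eq:old}
\bigwedge_{u(p)=2}p\ \ \wedge\bigwedge_{u(p)=u(q)=1}(p\rightarrow q),
\end{equation}
one for each potential counterexample $u$. One must then show that~\eqref{eq:old} has no model strictly between $u$ and the classical interpretation above $u$. The argument also uses \emph{persistence}, the inductively proved fact that a model remains a model when all its values $1$ are raised to $2$. Woltran's proof for disjunctive programs~\cite{Wol08} analyses the same program. Above, the lemma, both families, the analysis of~\eqref{eq:old} and persistence are all replaced by equation~\eqref{eq:ctx}.

The formula $\gamma_\alpha$ is not our invention. Contexts of this shape occur in the proofs on strong equivalence by Lifschitz, Pearce and Valverde~\cite{LPV07} and by Cabalar and Di\'eguez~\cite{CD14}, which are the closest antecedents of ours.\footnote{The descriptions of the proofs in~\cite{LPV07,CD14,FLL11} are from memory. No argument here depends on them.} Those proofs have two cases: the context $\tau$ deals with a disagreement on classical models, and the implication is used once that has been excluded. Our observation is that the first context and the case distinction can be dropped. The equality in~\eqref{eq:test} needs no assumption on $\beta$, so the implication detects classical disagreements as well, and it does so in the one direction that entailment requires. Ferraris, Lee and Lifschitz~\cite{FLL11} use the related formula $(\alpha\leftrightarrow\beta)\rightarrow\tau$. Their argument replaces a subformula inside the antecedent, a step that strong entailment does not license.

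\subsection{Testing with one context}

The proof of necessity used strong entailment only through~\eqref{eq:test}. The quantification over contexts can thus be replaced by one instance, of size linear in $\alpha$ and $\Sigma$.

\begin{corollary}\label{cor:test}
$\alpha\models_s\beta$ \ iff \ $\alpha\wedge\gamma_\alpha\models_e\beta\wedge\gamma_\alpha$ \ iff \ $\den{\alpha}_c\subseteq\den{\beta\wedge\gamma_\alpha}_e$.\qed
\end{corollary}

\begin{example}
Consider the pair $\alpha=p\vee q$ and $\beta=\neg p\rightarrow q$ from~\cite{ACPPV15}, and write $\str{ab}$ for the interpretation with $v(p)=a$ and $v(q)=b$. Both formulas have the classical models $\str{02},\str{20},\str{22}$. We compute
\[
\den{\beta\wedge\gamma_\alpha}=\{\str{02},\str{10},\str{20},\str{11},\str{22}\},
\qquad
\den{\alpha\wedge\gamma_\beta}=\{\str{02},\str{20},\str{22}\}.
\]
In the first set neither $\str{20}$ nor $\str{22}$ is minimal, so $\alpha\not\models_s\beta$. In the second, all three classical models are minimal, so $\beta\models_s\alpha$.
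\end{example}

No essentially different context could play this role. Say that $\gamma$ \emph{tests} $\alpha$ if, for every $\beta$, the weak entailment $\alpha\wedge\gamma\models_e\beta\wedge\gamma$ implies $\alpha\models_s\beta$.

\begin{proposition}\label{prop:unique}
A formula $\gamma$ tests $\alpha$ iff $\gamma$ and $\gamma_\alpha$ have the same models in $\den{\alpha}_c\down$.
\end{proposition}

The proof is in the appendix. The longer argument through~\eqref{eq:old} does have one by-product that ours lacks: a separating context can always be made of facts and rules $p\rightarrow q$. This is not part of Theorem~\ref{th:main}. Nor can it be achieved with a single context for $\alpha$. For instance, when $\Sigma\neq\emptyset$, a context testing $\top$ must have all classical interpretations as equilibrium models, whereas a program of that form has only one.

\subsection{Infinitary and first order formulas}

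Our proof never describes an interpretation by a formula. It therefore applies directly to the two extensions that~\cite{ACPPV15} leaves for future work.

In the \emph{infinitary} case~\cite{HLPV15}, $\Sigma$ is any set, and conjunctions and disjunctions of arbitrary sets of formulas are evaluated by minimum and maximum (with values $2$ and $0$ on the empty set).

In the \emph{first order} case~\cite{PV08}, we take sentences over a signature with finitely many predicate symbols. An interpretation consists of a non-empty domain, a classical reading of equality and of the function symbols, and a value in $\{0,1,2\}$ for each predicate at each tuple of elements. The quantifiers $\forall$ and $\exists$ are evaluated by minimum and maximum. We have $u\leq v$ when $u$ and $v$ share their domain and functions, and $v$ results from $u$ by raising some predicate values $1$ to $2$. All remaining definitions are as before.

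\begin{corollary}
Theorem~\ref{th:main} and Corollary~\ref{cor:test} hold for infinitary formulas and for first order sentences, with contexts ranging over the same language.
\end{corollary}

\begin{proof}
Keep the definition of $\tau$ in the infinitary case. In the first order case let $\tau=\bigwedge_P\forall\vec{x}\,(P(\vec{x})\vee\neg P(\vec{x}))$, where $P$ ranges over the predicate symbols. In both cases $\tau$ has value $2$ on classical interpretations and $1$ on the others, and distinct classical interpretations are incomparable. Apart from the valuation of $\wedge$ and $\rightarrow$, the proof of Theorem~\ref{th:main} uses nothing else.
\end{proof}

\section{Conclusions}\label{sec:conc}

We have derived the characterisation of strong entailment from the denotation of one formula, $\alpha\rightarrow\tau$. The resulting proof avoids both the programs built from countermodels in the original argument and the separate classical test in the proofs based on excluded middle. It also reduces strong entailment to a single weak entailment, and it does not depend on the signature being finite or propositional. A natural next question is how far one context can go when contexts may mention only some of the atoms, as in~\cite{Wol08}, since $\alpha$ itself may then be unavailable as an antecedent.

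\appendix
\section{Proofs of the side results}\label{app}

Let $v_t$ be obtained from $v$ by raising every value $1$ to $2$. It is the only classical interpretation above $v$. A set $S$ is \emph{total-closed} if $v\in S$ implies $v_t\in S$. The following facts are known from~\cite{ACPPV15}.

\begin{proposition}\label{prop:rec}
Sets of models are total-closed and satisfy the recursive clauses
\begin{gather*}
\den{\bot}=\emptyset,\qquad \den{p}=\{v\in\cI: v(p)=2\},\\
\den{\alpha\wedge\beta}=\den{\alpha}\cap\den{\beta},\qquad
\den{\alpha\vee\beta}=\den{\alpha}\cup\den{\beta},\\
\den{\alpha\rightarrow\beta}=S\cap S_c\down,\quad\text{where } S=\non{\den{\alpha}}\cup\den{\beta}.
\end{gather*}
\end{proposition}

\begin{proof}
The map $h$ with $h(0)=0$ and $h(1)=h(2)=2$ commutes with minimum and maximum. It also commutes with implication, because $h(a\rightarrow b)$ and $h(a)\rightarrow h(b)$ are both $0$ when $a>b=0$ and both $2$ otherwise. By induction, $v_t(\varphi)=h(v(\varphi))$ for every $\varphi$. Hence $v_t\in\den{\varphi}$ iff $v(\varphi)\neq0$, which gives total-closedness.

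Among the clauses, only the last is not immediate. We have $v(\alpha)\leq v(\beta)$ iff $v(\alpha)=2$ implies $v(\beta)=2$ and $v(\alpha)\neq0$ implies $v(\beta)\neq0$. The first requirement says $v\in S$. The second says $v_t\in S$, that is, $v\in S_c\down$.
\end{proof}

For the remaining proof we use a result of Cabalar and Ferraris~\cite[Theorem 2]{CF07}, in the form quoted in~\cite{ACPPV15}: over a finite signature, every total-closed set of interpretations is the denotation of some formula.

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Whether a classical $v$ is an equilibrium model of a formula depends only on the models of that formula in $\{v\}\down$. So, if $\gamma$ and $\gamma_\alpha$ agree on $\den{\alpha}_c\down$, then $\alpha\wedge\gamma\models_e\beta\wedge\gamma$ is equivalent to $\alpha\wedge\gamma_\alpha\models_e\beta\wedge\gamma_\alpha$, and $\gamma$ tests $\alpha$ by Corollary~\ref{cor:test}.

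Conversely, assume that $\gamma$ tests $\alpha$ and fix $v\in\den{\alpha}_c$. Let $\beta$ be any formula that has the same models as $\alpha$ outside $\{v\}\down$ and satisfies $\alpha\not\models_s\beta$. Some equilibrium model of $\alpha\wedge\gamma$ must then fail to be one of $\beta\wedge\gamma$. It can only be $v$, since $\{w\}\down$ is disjoint from $\{v\}\down$ for every other classical $w$. Thus
\begin{equation}\label{eq:sep}
v\in\den{\alpha\wedge\gamma}_e\setminus\den{\beta\wedge\gamma}_e.
\end{equation}

First choose $\beta$ with the total-closed denotation $\den{\alpha}\setminus\{v\}\down$. It violates (i), so~\eqref{eq:sep} applies. Hence $v$ is a model of $\gamma$, and no model of $\alpha$ strictly below $v$ is a model of $\gamma$.

Next, for $u\leq v$ with $u\notin\den{\alpha}$, choose $\beta$ with the total-closed denotation $\den{\alpha}\cup\{u\}$. It violates (ii), so~\eqref{eq:sep} applies again. Now $v$ is a model of $\beta\wedge\gamma$ that is not minimal, and the only candidate for a smaller model is $u$. Hence $u\in\den{\gamma}$.

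The models of $\gamma$ in $\{v\}\down$ are therefore $v$ and the countermodels of $\alpha$ in that set. By~\eqref{eq:ctx}, the same is true of $\gamma_\alpha$.
\end{proof}

\end{document}
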